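\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{E}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\AVG}{\mathit{AVG}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Simple Linear Kernel for Constraint Satisfaction Problems\\ Above Average with Global Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Boolean constraint satisfaction problem of constant arity in which exactly $pn$ of the $n$ variables must equal $-1$, with $p$ bounded away from $0$ and $1$. Let $\AVG$ be the mean number of satisfied constraints over all such assignments. Chen and Zhou showed that one can decide in time $n^{O(1)}+2^{O(t^2)}$ whether the value $\AVG+t$ can be reached, by means of a kernel on $O(t^2)$ variables.

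We give a short, elementary and self-contained proof, which also improves the kernel to $O(t)$ variables and the running time to $n^{O(1)}+2^{O(t)}$. The algorithm takes a maximal matching among the pairs of variables whose exchange can change the objective. A small matching gives the kernel, and a large one forces the optimum far above the average.
\end{abstract}

\section{Introduction}
An instance of a $d$-ary constraint satisfaction problem (CSP) has $n$ variables $x_1,\dots,x_n\in\{\pm1\}$ and $m$ constraints, each an arbitrary predicate of at most $d$ variables. The value $f(x)$ of an assignment $x$ is the number of constraints it satisfies. \textsc{MaxCut} and \textsc{Max3SAT} are the standard examples with $d=2$ and $d=3$.

\paragraph{CSPs above average.}
Some assignment is always at least as good as the average one, and the above-average problem asks whether the average can be exceeded by $t$. Alon et al.~\cite{AGKSY} used the fourth moment method to reduce this question to a kernel on $O(t^2)$ variables. Kim and Williams~\cite{KW} lowered the number of variables to $O(t)$, and Crowston et al.~\cite{CFG} improved the dependence on $d$.

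\paragraph{CSPs with a global cardinality constraint.}
Now call an assignment \emph{valid} if $\sum_i x_i=(1-2p)n$. The case $p=1/2$ is the bisection constraint, which turns \textsc{MaxCut} into \textsc{MaxBisection}. Let $\OPT$ and $\AVG$ be the maximum and the mean of $f$ over valid assignments. Gutin and Yeo~\cite{GY} and Mnich and Zenklusen~\cite{MZ} gave parameterized algorithms for \textsc{MaxBisection} above the baseline $\lceil m/2\rceil$. Chen and Zhou~\cite{CZ} treated all CSPs and the baseline $\AVG$. Their main theorem says that $\OPT\ge\AVG+t$ can be decided in time $n^{O(1)}+2^{O(t^2)}$, through a kernel on $O(t^2)$ variables. We know of no other proof of it.

\subsection{Our results}
We prove the theorem of Chen and Zhou with $t$ in place of $t^2$.

\begin{theorem}[Informal version of Theorems~\ref{thm:kernel} and~\ref{thm:search}]\label{thm:main}
Fix an integer $d\ge1$ and a real $p_0\in(0,1/2]$. For $d$-ary CSPs with $m=n^{O(1)}$ constraints and a global cardinality constraint with $p\in[p_0,1-p_0]$, the question whether $\OPT\ge\AVG+t$ has a kernel on $O(t)$ variables. A deterministic algorithm answers it in time $n^{O(1)}+2^{O(t)}$, and finds a valid assignment of value at least $\AVG+t$ when there is one.
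\end{theorem}

The formal version implies Theorems 1.1, 4.1 and 6.1 of~\cite{CZ}, with smaller constants. Under the Exponential Time Hypothesis, $2^{O(t)}$ cannot be improved to $2^{o(t)}$ (Remark~\ref{rem:eth}).

The proof rests on one inequality. Call a pair of variables \emph{active} if exchanging their values changes $f$ at some valid assignment.

\begin{theorem}[Informal version of Theorem~\ref{thm:gap}]\label{thm:gapinformal}
If there are $s$ disjoint active pairs, then $\OPT\ge\AVG+\Omega(s)$.
\end{theorem}

\paragraph{Related work on low-degree functions.}
The set of valid assignments is known as a \emph{slice} of the cube. We borrow the following ideas from work on the slice and on the cube, and we prove everything that we use.
\begin{itemize}
\item Taking a maximal matching of influential pairs is an idea of Wimmer~\cite{Wim}. It was used in~\cite{FKMW,FI} to show that Boolean low-degree functions on the slice depend on few coordinates.
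\item Corollary~\ref{cor:often} is a form of the Schwartz--Zippel lemma for the slice, proved by Keller and Klein~\cite[Lemma~5.2]{KK} and by Amireddy et al.~\cite[Lemma~5.1.6]{ABPSS}. Our proof is their induction, unrolled. A sharper version replaces hypercontractivity in the junta theorem of~\cite{ABSS}, and a relative of Lemma~\ref{lem:witness} over $\mathbb F_2$ appears in~\cite[Lemma~5]{BDL}.
\item Lemma~\ref{lem:cube} is a variant of a bound of Crowston et al.~\cite{CFG}. Its proof is their sum-free set argument, written with a Riesz product.
\item Pairing up coordinates is a standard way to find cubes inside a slice; see~\cite[Section~4.2]{CZ} and~\cite{KST}, where the pairing is random.
\end{itemize}
The new step is to build the cubes from the matching of active pairs itself, and to compare the maximum with the mean in each cube separately. The arguments of~\cite{FKMW,FI} instead bound the matching through the total influence. In our setting that route leads back to the variance of $f$, and so to a spectral decomposition, a fourth moment bound and a quadratic loss.

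\subsection{Techniques and proof overview}
The proof in~\cite{CZ} splits according to the variance of $f$ over valid assignments. For small variance, it determines the eigenspaces of the variance form, projects $f$ away from the null space, and rounds the projection one degree at a time. A random restriction argument then passes from $p=1/2$ to general $p$. For large variance, it proves a $2\to4$ hypercontractive inequality on the slice and applies the fourth moment method. We need none of these steps, and we treat all $p$ at once. In particular, we neither use nor reprove the hypercontractive inequality.

We split according to the size of a maximal matching $M$ of active pairs.

\paragraph{A small matching gives a kernel.}
No two unmatched variables form an active pair, so their values can be permuted without changing $f$. The value of a valid assignment is therefore determined by the $2|M|$ matched variables.

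\paragraph{A large matching gives a good assignment.}
Take a random valid $x$. Exchanging any subset of the pairs of $M$ keeps it valid, so we may view $f$ as a polynomial on the cube $\{\pm1\}^M$, with no cardinality constraint. Each active pair matters at $x$ with constant probability, so on average this polynomial depends on $\Omega(|M|)$ variables. Its maximum exceeds its mean by a constant times the number of these variables. Finally, the means of the cubes average to exactly $\AVG$. This gives Theorem~\ref{thm:gapinformal}.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:active} shows that an active pair matters with constant probability. Section~\ref{sec:alg} gives the kernel and the decision algorithm. Section~\ref{sec:search} shows how to output an assignment.

\section{Preliminaries}\label{sec:pre}
We write $[n]=\{1,\dots,n\}$, and $S\sd T$ for symmetric difference. Throughout, $d\ge1$ and $p_0\in(0,1/2]$ are fixed, $p\in[p_0,1-p_0]$, and $k=pn$ is an integer. Implied constants may depend on $d$ and $p_0$. We set
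\[
K=d\,(30/p_0)^d .
\]
Running times count arithmetic operations on numbers of $O(\log(m+n))$ bits.

\subsection{Basics of Fourier analysis}
Every $g:\{\pm1\}^s\to\mathbb R$ has a unique expansion $g=\sum_{S\subseteq[s]}\hat g(S)\chi_S$, where $\chi_S(z)=\prod_{i\in S}z_i$. We have $\chi_S\chi_T=\chi_{S\sd T}$, and $\E[g\chi_S]=\hat g(S)$ under the uniform distribution. The degree of $g$ is the largest size of a set $S$ with $\hat g(S)\ne0$, and $g$ depends on $z_i$ exactly when some such set contains $i$.

\subsection{The distribution under a global cardinality constraint}\label{sec:dist}
Let $X\subseteq\{\pm1\}^n$ be the set of valid assignments, those with exactly $k$ entries equal to $-1$. We write $\E_X$ and $\Pr_X$ for expectation and probability over a uniform $x\in X$, and likewise for subsets of $X$. By symmetry, the number of entries $-1$ in a fixed set $S$ is hypergeometric, so
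\[
\E_X[\chi_S]=\binom{n}{|S|}^{-1}\sum_{j=0}^{|S|}(-1)^j\binom kj\binom{n-k}{|S|-j}.
\]
Hence the mean over $X$ of a polynomial of constant degree can be computed in constant time per monomial. The same holds after conditioning on the values of some variables, since the others are then uniform on a smaller slice. We can also test whether such a polynomial $g$ vanishes on $X$, by checking whether $\E_X[g^2]=0$.

\subsection{CSPs with a global cardinality constraint}
A $\{0,1\}$-valued function of at most $d$ variables has Fourier coefficients in $2^{-d}\mathbb Z$. So the objective $f$ of a $d$-ary instance has degree at most $d$ and coefficients in $2^{-d}\mathbb Z$, and these can be tabulated in time $O(m+n^d)$. We use nothing else about $f$. Recall that $\OPT=\max_X f$ and $\AVG=\E_X[f]$. Since $\OPT\ge\AVG$, we assume that the integer parameter $t$ is positive.

As in~\cite{CZ}, a \emph{kernel on $N$ variables} is a polynomial of degree at most $d$ that involves only $N$ of the variables and agrees with $f$ on $X$.

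\section{Active pairs}\label{sec:active}
A \emph{pair} is a two-element subset of $[n]$, and a \emph{matching} is a set of disjoint pairs. For a pair $\tau=\{i,j\}$, let $x^\tau$ be $x$ with $x_i$ and $x_j$ swapped. For a matching $Q$, let $x^Q$ be $x$ with all pairs of $Q$ swapped. The map $x\mapsto x^Q$ is a bijection of $X$. For a pair $\tau$ and a matching $P$, define
\[
\partial_\tau f(x)=f(x)-f(x^\tau),\qquad
\partial_Pf(x)=\sum_{Q\subseteq P}(-1)^{|Q|}f(x^Q).
\]
Thus $\partial_P$ is the composition of the commuting operators $\partial_\tau$, $\tau\in P$. We say that $x$ \emph{splits} $P$ if $x_i\ne x_j$ for all $\{i,j\}\in P$.

\begin{definition}
A pair $\tau$ is \emph{active} if $\partial_\tau f(x)\ne0$ for some $x\in X$. A \emph{witness} for $\tau$ is a matching $P\ni\tau$ with $|P|\le\min(d,k,n-k)$ such that $\partial_Pf(x)\neq0$ for every $x\in X$ that splits $P$.
\end{definition}

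\begin{lemma}\label{lem:witness}
Every active pair has a witness.
\end{lemma}
\begin{proof}
Start from $P=\{\tau\}$, and keep adding pairs to the matching $P$ as long as $\partial_Pf$ remains nonzero somewhere on $X$. At the end $|P|\le d$, since otherwise every monomial of $f$ would be disjoint from some pair of $P$, and $\partial_Pf$ would vanish.

Swapping a pair of $P$ negates $\partial_Pf$. So a point of $X$ at which $\partial_Pf\ne0$ splits $P$, and in particular $|P|\le\min(k,n-k)$. Swapping two coordinates not covered by $P$ preserves $\partial_Pf$ on $X$, since otherwise we could add that pair to $P$. Any two points of $X$ that split $P$ are connected by swaps of these two kinds, because both have $k-|P|$ entries $-1$ among the uncovered coordinates. Hence $|\partial_Pf|$ has the same nonzero value at all such points.
\end{proof}

\begin{corollary}\label{cor:often}
If $\tau$ is active, then $\Pr_X[\partial_\tau f(x)\ne0]\ge2\,(p_0/15)^d$.
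\end{corollary}
\begin{proof}
Let $P$ be a witness and $r=|P|$. If $x\in X$ splits $P$, then $\sum_{Q\subseteq P\setminus\{\tau\}}(-1)^{|Q|}\partial_\tau f(x^Q)=\partial_Pf(x)\neq0$, so one of these $2^{r-1}$ terms is nonzero. Each $x^Q$ is uniform when $x$ is, so a union bound gives
\begin{equation}\label{eq:union}
\Pr\nolimits_X[\partial_\tau f(x)\ne0]\ \ge\ 2\cdot2^{-r}\Pr\nolimits_X[x\text{ splits }P].
\end{equation}
For $a\ge r$, the falling factorial $(a)_r=r!\binom ar$ is at least $r!\,(a/r)^r\ge(a/e)^r$. Since $p(1-p)\ge p_0/2$ and $2e^2<15$,
\begin{equation}\label{eq:split}
2^{-r}\Pr\nolimits_X[x\text{ splits }P]=\frac{(k)_r\,(n-k)_r}{(n)_{2r}}\ \ge\ \Big(\frac{p(1-p)}{e^2}\Big)^r\ \ge\ \Big(\frac{p_0}{15}\Big)^d .
\end{equation}
The two inequalities give the claim.
\end{proof}

\section{Parameterized algorithm for CSPs above average with a global cardinality constraint}\label{sec:alg}
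This section proves the following formal version of the main theorem.

\begin{theorem}\label{thm:kernel}
Let $C=2K/p_0$. Given a $d$-ary instance, a global cardinality constraint with $p\in[p_0,1-p_0]$, and an integer $t\ge1$, a deterministic algorithm running in time $O(m+n^{2d})$ either certifies that $\OPT\ge\AVG+t$ or outputs a kernel on at most $Ct$ variables. In the second case, an optimal valid assignment can be found in additional time $O(n)+2^{O(t)}$. Hence whether $\OPT\ge\AVG+t$ can be decided in time $O(m+n^{2d})+2^{O(t)}$.
\end{theorem}

We first compare the maximum with the mean on a cube, and then transfer the comparison to $X$.

\subsection{Exceeding the average on the cube}
\begin{lemma}[cf.~\cite{CFG}]\label{lem:cube}
Let $g:\{\pm1\}^s\to\mathbb R$ have degree at most $d$ and coefficients in $2^{-d}\mathbb Z$. If $g$ depends on $R$ variables, then
\[
\max g\ \ge\ \E[g]+\frac{R}{d\,2^{d+1}} .
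\]
\end{lemma}
\begin{proof}
Let $\mathcal F=\{S\ne\emptyset:\hat g(S)\ne0\}$. The symmetric difference of a uniformly random subfamily of $\mathcal F$ contains each of the $R$ variables with probability $1/2$. So some subfamily has a symmetric difference $T$ with $|T|\ge R/2$. Write $T=S_1\sd\cdots\sd S_\ell$ with all $S_j\in\mathcal F$ and $\ell$ as small as possible. Then $\ell\ge|T|/d\ge R/(2d)$. The symmetric difference of two or more of the $S_j$ is neither empty nor in $\mathcal F$, since otherwise we could shorten the expression.

Let $\sigma_j$ be the sign of $\hat g(S_j)$, and let $w=\prod_{j=1}^\ell(1+\sigma_j\chi_{S_j})\ge0$. When we expand $w$, a product of two or more of the $\chi_{S_j}$ contributes neither to $\E[w]$ nor to $\E[wg]$. Hence $\E[w]=1$ and
\[
\max g\ \ge\ \E[wg]\ =\ \E[g]+\sum_{j=1}^\ell|\hat g(S_j)|\ \ge\ \E[g]+2^{-d}\ell . \qedhere
\]
\end{proof}

\subsection{Exceeding the average under the cardinality constraint}
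\begin{theorem}\label{thm:gap}
If $M$ is a matching of active pairs, then $\OPT\ge\AVG+|M|/K$.
\end{theorem}
\begin{proof}
Fix $x\in X$. For $z\in\{\pm1\}^M$, let $g_x(z)=f(x^Q)$, where $Q=\{\tau\in M:z_\tau=-1\}$. The $i$th coordinate of $x^Q$ equals $x_iz_\tau$ if $i$ lies in a pair $\tau\in M$ whose two entries in $x$ differ, and equals $x_i$ otherwise. So each monomial of $f$ becomes, up to sign, a monomial in $z$ of no larger degree, and Lemma~\ref{lem:cube} applies to $g_x$. If $\partial_\tau f(x)\ne0$, then $g_x$ depends on $z_\tau$. Therefore
\begin{equation}\label{eq:point}
\max_{Q\subseteq M}f(x^Q)\ \ge\ 2^{-|M|}\sum_{Q\subseteq M}f(x^Q)+\frac{|\{\tau\in M:\partial_\tau f(x)\ne0\}|}{d\,2^{d+1}} .
\end{equation}
Now average over $x\in X$. The left side is at most $\OPT$, and $\E_X[f(x^Q)]=\AVG$ for every $Q$. By Corollary~\ref{cor:often},
\[
\OPT\ \ge\ \AVG+\frac{|M|\cdot2\,(p_0/15)^d}{d\,2^{d+1}}\ =\ \AVG+\frac{|M|}{K}. \qedhere
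\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}
If $n\le Ct$, then $f$ is its own kernel, and we can search all of $X$ in time $2^{O(t)}$. Assume $n>Ct$.

For each pair $\tau$, the polynomial $\partial_\tau f$ involves only the $O(n^{d-1})$ monomials that meet $\tau$. So we can test whether $\tau$ is active by computing $\E_X[(\partial_\tau f)^2]$ in time $O(n^{2d-2})$, as in Section~\ref{sec:dist}. Test all pairs, and greedily choose a maximal matching $M$ of active pairs. If $|M|\ge Kt$, then Theorem~\ref{thm:gap} certifies that $\OPT\ge\AVG+t$.

Otherwise let $J$ be the set of coordinates covered by $M$, so that $|J|<2Kt<p_0n\le\min(k,n-k)$. Two valid assignments that agree on $J$ differ by a sequence of swaps of pairs disjoint from $J$. By maximality none of these pairs is active, so the two assignments have the same value.

To write down the kernel, choose distinct partners $j'\notin J$ for the elements $j\in J$. Fix values for the other $n-2|J|$ variables, with exactly $k-|J|$ of them equal to $-1$. Substitute these values and $x_{j'}=-x_j$ into $f$. The result is a polynomial $f'$ of degree at most $d$ in the variables of $J$; it is even the objective of a $d$-ary CSP. The substitution extends every assignment of $J$ to a valid assignment, so by the previous paragraph $f'$ agrees with $f$ on $X$. Thus $f'$ is a kernel on $|J|\le Ct$ variables, and the time spent so far is $O(m+n^{2d})$.

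Finally, $f'$ has $O(t^d)$ monomials, so we can maximize it over $\{\pm1\}^J$ in time $2^{O(t)}$. The extension of a maximizer is an optimal valid assignment. We compare its value with $\AVG+t$, computing $\AVG$ as in Section~\ref{sec:dist}. \qed

\begin{remark}\label{rem:eth}
Take a 3-CNF formula with $m$ clauses, double the number of variables by adding unused ones, and impose the bisection constraint. The formula is satisfiable if and only if $\OPT\ge\AVG+t$ for $t=\lfloor m-\AVG\rfloor\le m$. By the sparsification lemma~\cite{IPZ}, the Exponential Time Hypothesis rules out deciding satisfiability in time $2^{o(m)}$. It therefore rules out a running time of $2^{o(t)}n^{O(1)}$ for $d\ge3$.
\end{remark}

\section{Finding an assignment above average}\label{sec:search}
The decision problem is now solved. To output an assignment when the matching is large, we apply the method of conditional expectations to the same inequalities.

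\begin{theorem}\label{thm:search}
In the setting of Theorem~\ref{thm:kernel}, a valid assignment of value at least $\min(\OPT,\AVG+t)$ can be found deterministically in time $O(m)+n^{O(d)}+2^{O(t)}$.
\end{theorem}
\begin{proof}
The algorithm of Theorem~\ref{thm:kernel} yields either an optimal assignment or, after discarding extra pairs, a matching $M$ of exactly $\lceil Kt\rceil$ active pairs. In the second case, compute a witness $P_\tau$ for each $\tau\in M$ by the greedy procedure of Lemma~\ref{lem:witness}. With the test of Section~\ref{sec:dist}, this takes time $n^{O(d)}$. The witnesses together cover a set $W$ of at most $2d|M|=O(t)$ coordinates. Define
\[
F(x)=f(x)+\frac1{d\,2^d}\sum_{\tau\in M}\ \prod_{\{i,j\}\in P_\tau}\frac{1-x_ix_j}{4},
\]
a polynomial of degree at most $2d$. The product equals $2^{-|P_\tau|}$ if $x$ splits $P_\tau$, and $0$ otherwise. So \eqref{eq:split} gives $\E_X[F]\ge\AVG+|M|/K\ge\AVG+t$.

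Fix the variables outside $W$ one at a time. At each step, among the values that still allow a valid assignment, choose one that maximizes the conditional expectation of $F$. This takes time $n^{O(d)}$, and the conditional expectation never decreases. So the set $Y\neq\emptyset$ of valid assignments consistent with our choices satisfies $\E_Y[F]\ge\AVG+t$.

Swapping two coordinates of $W$ is a bijection of $Y$. Hence the union bound \eqref{eq:union} holds for each $P_\tau$ with $Y$ in place of $X$, and averaging \eqref{eq:point} over $x\in Y$ gives
\[
\max_Y f\ \ge\ \E_Y[f]+\frac1{d\,2^{d+1}}\sum_{\tau\in M}\Pr\nolimits_Y[\partial_\tau f(x)\ne0]\ \ge\ \E_Y[F]\ \ge\ \AVG+t .
\]
Substitute the fixed values into $f$ and try the at most $2^{|W|}$ points of $Y$, in time $2^{O(t)}$.
\end{proof}

Running this algorithm with $t+1$ in place of $t$ also finds an assignment of value strictly greater than $\AVG+t$ whenever one exists.

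\begin{thebibliography}{99}

\bibitem{AGKSY} N.~Alon, G.~Gutin, E.~J. Kim, S.~Szeider, and A.~Yeo. Solving MAX-$r$-SAT above a tight lower bound. \emph{Algorithmica}, 61, 2011. arXiv:0907.4573.

\bibitem{ABPSS} P.~Amireddy, A.~R. Behera, M.~Paraashar, S.~Srinivasan, and M.~Sudan. Low degree local correction over the Boolean cube. In \emph{SODA}, 2025. arXiv:2411.07374.

\bibitem{ABSS} P.~Amireddy, A.~R. Behera, S.~Srinivasan, and M.~Sudan. A near-optimal polynomial distance lemma over Boolean slices. arXiv:2507.03193, 2025.

\bibitem{BDL} F.~Byramji, Y.~Dahiya, and S.~Lovett. Tight correlation bound for Majority. arXiv:2612.09371, 2026.

\bibitem{CZ} X.~Chen and Y.~Zhou. Parameterized algorithms for constraint satisfaction problems above average with global cardinality constraints. In \emph{SODA}, 2017. Section and theorem numbers refer to arXiv:1511.00648.

\bibitem{CFG} R.~Crowston, M.~Fellows, G.~Gutin, M.~Jones, F.~Rosamond, S.~Thomass\'e, and A.~Yeo. Simultaneously satisfying linear equations over $\mathbb F_2$: MaxLin2 and Max-$r$-Lin2 parameterized above average. In \emph{FSTTCS}, 2011. arXiv:1104.1135.

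\bibitem{FI} Y.~Filmus and F.~Ihringer. Boolean constant degree functions on the slice are juntas. \emph{Discrete Mathematics}, 342, 2019. arXiv:1801.06338.

\bibitem{FKMW} Y.~Filmus, G.~Kindler, E.~Mossel, and K.~Wimmer. Invariance principle on the slice. In \emph{CCC}, 2016. arXiv:1504.01689.

\bibitem{GY} G.~Gutin and A.~Yeo. Note on maximal bisection above tight lower bound. \emph{Information Processing Letters}, 110, 2010. arXiv:1005.2848.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63, 2001.

\bibitem{KK} N.~Keller and O.~Klein. A structure theorem for almost low-degree functions on the slice. \emph{Israel Journal of Mathematics}, 240, 2020. arXiv:1901.08839.

\bibitem{KW} E.~J. Kim and R.~Williams. Improved parameterized algorithms for above average constraint satisfaction. In \emph{IPEC}, 2011. arXiv:1008.0213.

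\bibitem{KST} M.~Kwan, B.~Sudakov, and T.~Tran. Anticoncentration for subgraph statistics. \emph{Journal of the London Mathematical Society}, 99, 2019.

\bibitem{MZ} M.~Mnich and R.~Zenklusen. Bisections above tight lower bounds. In \emph{WG}, 2012.

\bibitem{Wim} K.~Wimmer. Low influence functions over slices of the Boolean hypercube depend on few coordinates. In \emph{CCC}, 2014.

\end{thebibliography}
\end{document}
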